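# Buyback Problem – Matroid intersection by the cycle rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the buyback problem bids arrive online, and an accepted bid can be canceled for a penalty of $f$ times its value. Badanidiyuru determined the best deterministic competitive ratio when the bids held must be independent in each of $k$ matroids. We give a short proof of his theorem, with the same algorithm and the same ratio for all $k$ and $f$. Earlier proofs record the run in a graph for each matroid and extract a charging map from it. We only change the weights of the rejected bids, and use the fact that deleting a lightest element of a circuit does not lower the optimum. We also give a short proof of the matching lower bound for every $k$.

## 1 Introduction

A seller who must answer each bid on arrival has no worst-case guarantee if all answers are final. The buyback model lets the seller withdraw an acceptance by paying $f$ times the bid. Suppose that the bids held at any time must be independent in $k$ given matroids. Badanidiyuru [1] proved that a natural swapping algorithm has competitive ratio

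$$c^*=k(1+f)\left(1+\sqrt{1-\frac1{k(1+f)}}\right)^2,$$

and that no deterministic algorithm does better. This paper simplifies the proof. We first review the settings in which the algorithm has been analyzed.

**Advertisement.** Babaioff, Hartline and Kleinberg [2] and Constantin, Feldman, Muthukrishnan and Pál [3] introduced the model for the sale of advertising slots and treated one matroid. The analysis for $k$ matroids in [1] maintains $k$ bipartite graphs that are rewired at each cancellation. It finds a matching in each by Hall's theorem, and then bounds by induction two kinds of charge that move between the elements.

**Streaming.** For $f=0$ and matchings, this is the one-pass algorithm analyzed by McGregor [4]. Chakrabarti and Kale [5] build on [1] to handle submodular objectives. Chekuri, Gupta and Quanrud [6] give a self-contained analysis for matchoids. It constructs a directed acyclic graph for each matroid and obtains an injection from a separate structural lemma about such graphs. Later papers strengthen or reuse this exchange argument [7, 8]. Levin and Wajc [9] give a primal-dual analysis in the case of matchings.

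**Weight splitting.** Bounding a common independent set by giving each matroid its own weights is classical [10], and modified weights already appear in the analysis of buyback for one matroid [3]. The argument closest to ours is that of Garg, Jordan and Svensson [11]. They give a rejected element, in each matroid, the threshold it faced there, and we do the same. Their algorithm is a different one. It stores an infeasible set and, for two matroids, is shown to contain a good solution by a theorem on matroid kernels.

**Our Contributions.** Theorems 1 and 2 below are due to [1]. Our contribution is in their proofs.

1. After reweighting, rejections and cancellations become the same operation, the deletion of a lightest element of a circuit. This gives one inequality per matroid, and the sum of these inequalities gives the exact ratio. No auxiliary graph, matching theorem or charging map is needed. The only tool is the cycle rule, familiar from minimum spanning trees [12], which we prove in three lines.
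2. For the lower bound we adapt the hard instance of [1], where it is written out for $k=2$ and a question of convergence is set aside. Our version treats every $k$ and needs neither a limit of instances nor a theorem on linear recurrences.

## 2 Preliminaries

### 2.1 Model

Let $M_1,\dots,M_k$ be matroids on a finite set $E$ with weights $w\ge0$, and let $f\ge 0$. Write $w(X)=\sum_{e\in X}w(e)$. A set is *feasible* if it is independent in every $M_j$, and $\mathrm{OPT}$ is a feasible set of maximum weight. An element that is a loop in some matroid lies in no feasible set and can be ignored, so we assume there are none.

Elements arrive one at a time, and the input may end at any moment. The algorithm sees the weights and the matroids on the elements that have arrived, and it holds a feasible set. It accepts or rejects each element on arrival, and it may cancel elements that it holds. Rejected and canceled elements never return.

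Let $A$ be the set of elements ever accepted, $R\subseteq A$ the set of those canceled, and $F=A\setminus R$ the final set. The *utility* is $w(F)-f\,w(R)$. The algorithm is *$c$-competitive* if on every input $w(\mathrm{OPT})$ is at most $c$ times the utility.

We use two elementary facts about a matroid [13].

- If $S$ is independent and $S+e$ is not, then $S+e$ contains a unique circuit. For $x\in S+e$, the set $S+e-x$ is independent exactly when $x$ lies on that circuit.
- If $Y$ spans every element of $Z$, and $Z$ spans $x$, then $Y$ spans $x$.

### 2.2 Algorithm

The following is Algorithm 1 of [1]. It has a parameter $r\ge1$.

> Start with $S=\emptyset$. When $e$ arrives:
>
> 1. For each $j$ such that $S+e$ is dependent in $M_j$, let $C_j(e)$ be its circuit. Choose an element $d_j(e)$ of least weight in $C_j(e)-e$, and set the *price* $p_j(e)=w(d_j(e))$. For all other $j$, set $p_j(e)=0$.
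> 2. If $w(e)\ge r\sum_{j}p_j(e)$, accept $e$ into $S$ and cancel all the chosen elements $d_j(e)$. Otherwise reject $e$.

Ties are broken arbitrarily, and several matroids may choose the same element. By the first fact above, $S$ stays feasible.

## 3 Analysis of the algorithm

The theorem follows from one inequality, which we prove in Section 3.1.

**Lemma 1.** *For every $r\ge1$, we have $w(\mathrm{OPT})\le r\,\big(k\,w(A)-w(R)\big)$.*

**Theorem 1.** *For every $k\ge1$, $f\ge0$ and $r>1+f$, the algorithm is $c(r)$-competitive, where*

$$c(r)=\frac{r(kr-1)}{r-1-f}.$$

*The infimum of $c(r)$ is $c^*$, and the algorithm is $c^*$-competitive for $r=(1+f)\big(1+\sqrt{1-1/(k(1+f))}\big)$.*

*Proof.* Each accepted element weighs at least $r$ times as much as the set it cancels. Summing over acceptances, as in [5], gives $w(F)+w(R)=w(A)\ge r\,w(R)$. Hence $w(R)\le w(F)/(r-1)$. By Lemma 1,

$$w(\mathrm{OPT})\le r\big(k\,w(F)+(k-1)\,w(R)\big)\le\frac{r(kr-1)}{r-1}\,w(F),$$

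while the utility is

$$w(F)-f\,w(R)\ge\frac{r-1-f}{r-1}\,w(F).$$

Together these give the ratio $c(r)$.

To optimize, put $a=1+f$ and $t=r-a$. By the AM–GM inequality,

$$c(r)=2ka-1+kt+\frac{a(ka-1)}{t}\ \ge\ 2ka-1+2\sqrt{ka(ka-1)}=c^*.$$

If $ka>1$, equality holds at $t=a\sqrt{1-1/(ka)}$, which is the stated $r$. Otherwise $k=1$ and $f=0$, so $c(r)=r$ and $c^*=1$. In that case the stated $r$ is $1$, and Lemma 1 gives $w(\mathrm{OPT})\le w(F)$ directly. ∎

### 3.1 The cycle rule

**Lemma 2 (cycle rule).** *In a matroid with weights, let $C\subseteq X$ be a circuit and let $x$ be a lightest element of $C$. Deleting $x$ from $X$ does not change the maximum weight of an independent subset of $X$.*

*Proof.* Let $I\subseteq X$ be an independent set containing $x$. Since $C-x$ spans $x$ and $I-x$ does not, some $y\in C-x$ is not spanned by $I-x$. Then $I-x+y$ is an independent subset of $X-x$, and it is at least as heavy as $I$. ∎

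*Proof of Lemma 1.* For each $j$, define weights

$$w_j(e)=\begin{cases}w(e)&\text{if $e$ was accepted},\\ p_j(e)&\text{if $e$ was rejected}.\end{cases}$$

Let $R_j=\{d_j(e): e\in A\text{ and }C_j(e)\text{ exists}\}$ be the set of elements canceled on account of $M_j$. We claim that

$$w_j(\mathrm{OPT})\le w(A)-w(R_j).\tag{1}$$

Fix $j$, start with $X=E$, and replay the run. Whenever an arriving element $e$ forms a circuit $C_j(e)$, delete one element from $X$: delete $d_j(e)$ if $e$ is accepted, and delete $e$ if it is rejected.

All elements deleted at earlier steps were rejected or canceled at those steps. So just before this deletion, $C_j(e)\subseteq S+e\subseteq X$. The elements of $C_j(e)-e$ were all accepted, so their least $w_j$-weight is $w_j(d_j(e))=p_j(e)$.

- If $e$ is accepted, then $w_j(e)=w(e)\ge p_j(e)$, so $d_j(e)$ is a $w_j$-lightest element of $C_j(e)$.
- If $e$ is rejected, then $w_j(e)=p_j(e)$, so $e$ is a $w_j$-lightest element of $C_j(e)$.

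Thus Lemma 2 applies to every deletion. The initial $X$ contains the $M_j$-independent set $\mathrm{OPT}$, so the final $X$ has a subset of $w_j$-weight at least $w_j(\mathrm{OPT})$. The final $X$ consists of $A\setminus R_j$ and the rejected elements that formed no circuit in $M_j$. The latter have $w_j$-weight zero, and all weights are nonnegative. This proves (1).

Every element satisfies $w(e)\le r\sum_j w_j(e)$. For a rejected element this is the reason it was rejected, and for an accepted element it holds because $rk\ge1$. Since $R=\bigcup_jR_j$, summing (1) gives

$$w(\mathrm{OPT})\le r\sum_{j=1}^k w_j(\mathrm{OPT})\le r\sum_{j=1}^k\big(w(A)-w(R_j)\big)\le r\big(k\,w(A)-w(R)\big).\qquad∎$$

This completes the proof of Theorem 1.

## 4 Lower Bound

**Theorem 2.** *For every $k\ge1$ and $f\ge0$, a deterministic $\beta$-competitive algorithm has $\beta\ge c^*$. This holds even if all $k$ matroids are partition matroids.*

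**Sketch.** If $k(1+f)=1$, then $c^*=1$ and there is nothing to prove, so assume $k(1+f)>1$. As in [1], an adversary forces the algorithm through an unending sequence of swaps, and the weights involved satisfy a recursive inequality. We first show that the growth rate of such a sequence plays the role of $r$ in Theorem 1. We then construct the sequence.

### 4.1 Growth of the sequence

**Lemma 3.** *Let $k(1+f)>1$ and $\gamma>0$. Suppose that $0<z_1\le z_2\le\cdots$ satisfy*

$$kz_{i+1}-z_i\le\gamma\big(z_i-(1+f)z_{i-1}\big)\qquad\text{for all }i\ge2.\tag{2}$$

*Then $\gamma\ge c^*$.*

*Proof.* Let $\rho_i=z_{i+1}/z_i\ge1$. Dividing (2) by $z_i$ gives

$$k\rho_i-1\le\gamma\left(1-\frac{1+f}{\rho_{i-1}}\right).$$

The right side is less than $\gamma$, so $\rho=\limsup\rho_i$ is finite. The right side is also continuous and increasing in $\rho_{i-1}$. Taking upper limits and multiplying by $\rho$ therefore gives

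$$\rho(k\rho-1)\le\gamma(\rho-1-f).$$

The left side is nonnegative, so $\rho\ge1+f$. Then $k\rho>1$, so the left side is positive and $\rho>1+f$. Hence $\gamma\ge c(\rho)\ge c^*$. ∎

### 4.2 Construction of sequence

*Proof of Theorem 2.* The elements are edges of a $k$-partite hypergraph, each with one vertex in every part. Parallel edges are allowed. The matroid $M_j$ permits at most one edge at each vertex of part $j$, so the feasible sets are the matchings. Since the input may end at any moment, the guarantee $\beta$ must hold after every arrival.

Fix $q>1$. First present an edge $e_0$ of weight $x_0=1$. From now on the algorithm must always hold weight at least $1/\beta$. In particular it accepts $e_0$.

Phase $i=0,1,\dots$ begins with the algorithm holding a single edge $e_i$, of weight $x_i$. It proceeds in rounds $t=0,1,\dots$. In round $t$ we present, one at a time, $k$ edges of weight $q^t/(2\beta)$. The $j$-th of them consists of the vertex of $e_i$ in part $j$ and $k-1$ new vertices. The phase ends as soon as the algorithm accepts an edge. We call that edge $e_{i+1}$, and accepting it forces the cancellation of $e_i$.

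Because it must hold weight at least $1/\beta$, the algorithm cannot cancel $e_i$ without a replacement, and it cannot accept an edge in round $0$. It must accept eventually, since the weights offered are unbounded. So each phase $i$ has a next-to-last round. The edges of that round form a set $B_i$ of $k$ disjoint rejected edges, each of weight $x_{i+1}/q$.

Consider the moment when all of $B_i$ has just been rejected. The utility is then $x_i-f(x_0+\dots+x_{i-1})$. For each $h<i$, exactly $k-1$ edges of $B_h$ are disjoint from $e_{h+1}$. These are disjoint from every edge of a later phase, because later edges use only vertices of $e_{h+1}$ and vertices created after phase $h$. Taking these edges for all $h<i$, together with $B_i$, gives a matching. Therefore

$$\frac{k\,x_{i+1}+(k-1)(x_1+\dots+x_i)}{q}\le\beta\big(x_i-f(x_0+\dots+x_{i-1})\big).$$

Put $z_i=x_1+\dots+x_i$ and drop the nonpositive term $-\beta fx_0$. The result is (2) with $\gamma=q\beta$. By Lemma 3, $q\beta\ge c^*$. This holds for every $q>1$, so $\beta\ge c^*$. ∎

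## 5 Extending to matchoids

The proof of Theorem 1 also covers the $k$-matchoid constraints studied in [6]. Here there may be any number of matroids $M_j$, on ground sets $E_j$ that cover $E$, and each element lies in at most $k$ of the $E_j$. A set $S$ is feasible if every $S\cap E_j$ is independent in $M_j$. When $e$ arrives, the algorithm looks for a circuit in $(S+e)\cap E_j$ for each $j$ with $e\in E_j$.

Starting the replay of Section 3.1 from $X=E_j$ gives

$$w_j(\mathrm{OPT}\cap E_j)\le w(A\cap E_j)-w(R_j).$$

We still have $w(e)\le r\sum_{j:\,e\in E_j}w_j(e)$, and $\sum_j w(A\cap E_j)\le k\,w(A)$. Summing over $j$ proves Lemma 1, and hence Theorem 1, for $k$-matchoids.
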